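\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\def\no{\noindent}
\def\mS{\mathcal{S}}
\def\mZ{\mathcal{Z}}
\def\mG{\mathcal{G}}
\def\mH{\mathcal{H}}
\def\mA{\mathcal{A}}
\def\mD{\mathcal{D}}
\def\mF{\mathcal{F}}
\def\Pn{\mathbb{P}_n}
\def\PN{\mathbb{P}_N}
\def\Pt{\tilde{\mathbb{P}}_n}
\def\GG{\mathbb{G}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\numberwithin{equation}{section}
\newcommand{\sect}[2]{\bigskip\setcounter{section}{#1}\setcounter{equation}{0}\no{\bf #1. #2}\par\nopagebreak\medskip\no}
\newcommand{\subs}[1]{\medskip\no{\bf #1}\par\nopagebreak\medskip\no}
\newcommand{\stmt}[2]{\par\medskip\no{\bf #1.} {\em #2}\par\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\bf Single Imputation and Replication Weights for Public-Use}
\centerline{\large\bf Survey Data Without an Imputation Model}

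\bigskip
\hrule
{\small
\begin{quotation}
\no
A public-use survey file is completed by imputation before anyone knows how it will be analyzed. We prove that one imputed value per missing item, together with suitable replication weights, gives valid large-sample design-based inference for every bounded analysis variable that can be written with arithmetic, exponentials, logarithms and logical conditions. The result holds for every sequence of finite populations, any fixed number of variables and nonmonotone patterns of nonresponse. It requires a response model, but no model or smoothness condition for the survey variables. Observed values, final weights and edit rules are preserved. Estimates from the file are asymptotically at least as precise as augmented weighting estimators designed for the analysis at hand, and bootstrap calibrated empirical likelihood tests have the correct limiting size. The main tool is an exact characterization, up to an error smaller than $n^{-1/2}$, of the estimators that a completed file can reproduce.
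\end{quotation}
}
\hrule

\sect{1}{Introduction}
Rubin (1987, 1996) set out what a producer of incomplete data owes its users: a file from which complete-data methods give valid answers to questions that the producer did not foresee. His solution was multiple imputation. It rests on a model for the missing values, and its variance formula can fail when that model is not congenial with the analysis (Meng, 1994) or when the design is complex (Kim, Brick, Fuller and Kalton, 2006).

Survey agencies often release a single imputation instead. Rao and Shao (1992), Shao and Sitter (1996) and Kim (2001) obtained consistent variance estimators for it by changing the data values used in variance estimation. Kim and Fuller (2004) changed only the weights, using several donors per recipient under a cell model. Haziza and Rao (2006) and Boistard, Chauvet and Haziza (2016) used a response model to protect the total and the distribution function of an imputed item. Calibrated imputation (Beaumont, 2005) and balanced imputation (Chauvet, Deville and Haziza, 2011) make the file reproduce finitely many chosen totals. Methods aimed at general parameters estimate the distribution of the variables, by kernels (Wang and Chen, 2009), mixtures (Sang and Kim, 2018) or sieves (Zou, Hu, Kremling and N\"af, 2026), and their guarantees depend on its regularity. Most recently, Dagdoug and Haziza (2026) developed debiased single imputation for finite population means. They point out that a file valid for one set of targets need not be valid for another, and leave the case of unknown targets for future work.

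Zhao, Rao and Wu (2020) developed empirical likelihood inference for users who see only the variables, the final weights and columns of replication weights. Their theory assumes that weighted totals are asymptotically normal around the population totals and that the replication variance estimator is consistent. They left open how to construct replication weights for imputed files, and noted the further difficulty of making such weights valid for bootstrap calibration.

This article gives an asymptotic solution to these problems under a parametric response model. We first show that an estimator can be reproduced by a completed file, over an infinite family of analyses, if and only if it respects the worst-case bounds implied by the observed values. We then show that an efficient weighting estimator respects these bounds up to a negligible error, whatever the population. The reason is short. The true values are themselves a completion, and they lie within $O_p(n^{-1/2})$ of the estimator. A bound can therefore be violated only by a variable whose true values almost attain it. Such a variable is almost a function of the observed data, and for it an efficient estimator has almost no nonresponse error. No conditional distribution of the missing values is ever estimated.

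Several ingredients are borrowed. Augmented weighting is due to Robins, Rotnitzky and Zhao (1994), and its optimization over a finite-dimensional space is treated by Tsiatis (2006). The bounds are those of Manski (2003), and the duality is in the manner of Strassen (1965). The rounding argument follows Lov\'asz, Spencer and Vesztergombi (1986). The replication weights combine ideas of Fuller (1998), Shao and Steel (1999) and Beaumont and Patak (2012). We know of no earlier imputation method with a guarantee for an unrestricted population and such a class of analyses.

Section 2 describes the setting and the class of analyses. Section 3 contains the constructions and the main theorems. Empirical likelihood tests are treated in Section 4, and the limits of the results in Section 5. All proofs are in the Appendix.

\sect{2}{Completed Files and Definable Analyses}
Unit $i$ of a finite population of size $N$ has a nonrandom record $z_i$ in a fixed set $\mZ\subseteq\RR^q$. The set $\mZ$ expresses ranges, categories and edit rules. A sample $\mS$ of size $n$ has final weights $w_i$. We consider a sequence of populations and designs with $n\to\infty$, and the populations need not be related to one another. Put $\omega_i=nw_i/N$ and
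\[
\Pn[a_i]=\frac1n\sum_{i\in\mS}\omega_ia_i,\qquad \Pn g=\Pn[g(z_i)],\qquad \PN g=\frac1N\sum_{i=1}^Ng(z_i).
\]
Thus $\Pn g$ is the estimator of $\PN g$ that would be used under full response.

Let $Q=\{1,\ldots,q\}$ and let $R_i\subseteq Q$ be the set of items reported by unit $i$. The agency observes $o_i=(R_i,z_{i,R_i})$, where $z_r$ denotes the coordinates of $z$ in $r$. Write $\delta_i=I(R_i=Q)$. A {\em completion} is a list of records $\tilde z_i\in\mZ$ with $\tilde z_{i,R_i}=z_{i,R_i}$. The public-use file is
\[
\bigl\{(\tilde z_i,\,w_i,\,w_i^{(1)},\ldots,w_i^{(B)}),\ i\in\mS\bigr\},
\]
and a user estimates $\PN g$ by $\Pt g=\Pn[g(\tilde z_i)]$. Some restriction on $g$ is unavoidable.

\stmt{Proposition 1}{Consider simple random sampling with two variables, the second of which is missing independently with probability $1/2$. For every imputation procedure there are a sequence of populations and a fixed Borel indicator function $g$ such that $\PN g=1$ while $\Pt g\to1/2$ in probability.}

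We ask only that the analysis can be written down. A subset of a Euclidean space is {\em definable} if it can be built from sets of the form $\{x: P(x_1,\ldots,x_m,e^{x_1},\ldots,e^{x_m})>0\}$, with $P$ a real polynomial, by finitely many unions, complements, products and coordinate projections. A function is definable if its graph is. A {\em definable family} is a collection $\{g(\cdot,\theta):\theta\in\Theta\}$ with $g$ and $\Theta$ definable. It is {\em bounded} if $g$ is bounded. Sums, ratios, logarithms, derivatives, indicators of inequalities and partial suprema of definable functions are definable. We assume throughout that $\mZ$ is definable.

Bounded definable families cover cross-tabulations with arbitrary cut points, joint distribution functions and domains given by formulas. When $\mZ$ and $\Theta$ are bounded, they also cover moments and the estimating functions of linear, logistic, Poisson and quantile regression with any interactions.

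If real coefficients are regarded as parameters, there are only countably many formulas. We can therefore fix definable families $\mG_1\subseteq\mG_2\subseteq\cdots$ of functions on $\mZ$, bounded by $1$, such that every definable family bounded by $1$ lies in some $\mG_l$. Likewise we fix definable families $\mA_1\subseteq\mA_2\subseteq\cdots$ of functions $u(r,z_r)$ of the observed record, with $\mA_k$ bounded by $k$, such that every bounded definable family of such functions lies in some $\mA_k$.

\sect{3}{Inference With a Singly Imputed Public-Use File}
{\bf 3.1 Basic assumptions}

\medskip\no
Let $\kappa\in(0,1)$ be a constant. The first two assumptions suffice for the imputation.

\stmt{Assumption 1}{The weights are determined by $\mS$ and satisfy $\kappa\le\omega_i\le1/\kappa$.}

\stmt{Assumption 2}{Given $\mS$, the $R_i$ are independent with $P(R_i=r\mid\mS)=\rho_r(z_{i,r};\alpha_0)$. The functions $\rho_r\ge0$ are known up to $\alpha$, which ranges over an open convex subset of $\RR^s$. They satisfy $\sum_r\rho_r=1$, $\rho_Q\ge\kappa$ and $\partial\rho_r/\partial\alpha=\rho_rS_r$, where $S_r(z_r;\alpha)$ and its first two derivatives in $\alpha$ are bounded by $1/\kappa$. An estimator $\hat\alpha$ in this set satisfies $\hat\alpha-\alpha_0=O_p(n^{-1/2})$.}

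The patterns need not be monotone; see Robins and Gill (1997) and Sun and Tchetgen Tchetgen (2018) for models of this type. Frame variables that affect response can be included among the coordinates of $z$.

The next two assumptions concern the design alone and are used for the replication weights. The agency has a full-response variance estimator $v(a)=\sum_{i,j\in\mS}v_{ij}a_ia_j'$.

\stmt{Assumption 3}{The matrix $(v_{ij})$ is determined by $\mS$, is symmetric with eigenvalues in $[0,1/(\kappa n)]$, and has $v_{ii}\le\omega_i^2/n$. For every sequence of uniformly bounded population variables $a_i\in\RR^p$ there are bounded nonrandom matrices $\Omega_n$ such that $v(a)-\Omega_n=o_p(1)$ and the law of $n^{1/2}(\Pn[a_i]-N^{-1}\sum_{i=1}^Na_i)$ is within $o(1)$ of $N(0,\Omega_n)$.}

\stmt{Assumption 4}{(i) There are nonrandom $\omega_i^0$ with $\max_{i\in\mS}|\omega_i-\omega_i^0|=o_p(1)$. (ii) For each fixed $m$, the unconditional joint law of $m$ units drawn from $\mS$ at random with replacement is within $o(1)$ in total variation of the product of its marginals.}

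Unless stated otherwise, distances between laws are in the bounded Lipschitz metric. The second part of Assumption 3 is the full-response premise of Zhao, Rao and Wu (2020), for bounded variables. Assumption 4(i) allows calibrated weights. Assumption 4(ii) holds, with distance at most $m^2/n$, whenever the inclusion probabilities of distinct units satisfy $\pi_{i_1\cdots i_m}\le\pi_{i_1}\cdots\pi_{i_m}$. Indeed, the joint law is then below the product law on tuples of distinct units, and these carry mass at least $1-m^2/n$. This covers stratified simple random, conditional Poisson, Sampford and pivotal sampling (Br\"and\'en and Jonasson, 2012). The same argument covers such a first stage followed by independent subsampling of a bounded number of units in each cluster. The sampling fraction need not be small, and the design may be informative.

\subs{3.2 Estimators that a completed file can reproduce}
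For a bounded function $h$ on $\mZ$ define its upper envelope
\[
\bar h(r,z_r)=\sup\{h(z'):z'\in\mZ,\ z'_r=z_r\}.
\]
No completion can give $\Pt h$ a value above $\Pn[\bar h(o_i)]$. The following deterministic theorem shows that there is essentially no other obstruction. Let $\mG$ be a definable family bounded by $1$, and let $\mH$ be the closure, under pointwise convergence, of the convex hull of $\mG\cup(-\mG)$. A {\em benchmark} is a functional $Lg$ that is a finite linear combination of values of $g$ at points of $\mZ$. Put
\[
\eta(L)=\sup_{h\in\mH}\bigl\{Lh-\Pn[\bar h(o_i)]\bigr\}.
\]

\stmt{Theorem 1}{Under Assumption 1 there are constants $C,a>0$, depending only on $\mG$ and $\kappa$, such that for every observed sample and every benchmark $L$,
\[
\eta(L)\ \le\ \inf_{\rm completions}\ \sup_{g\in\mG}\,|\Pt g-Lg|\ \le\ \eta(L)+Cn^{-1/2-a}.
\]}

A benchmark can thus be reproduced to order $o(n^{-1/2})$ if and only if $\eta(L)=o(n^{-1/2})$. Simple weighting of the complete cases generally fails this test, because it misses the known sample totals of fully observed variables by terms of order $n^{-1/2}$.

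\subs{3.3 The imputation procedure}
Write $\rho_{ir}=\rho_r(z_{i,r};\alpha_0)$. An {\em array} $\xi$ assigns a number $\xi_i(r)$ to each sampled unit and each pattern. Arrays carry the semi-inner product
\begin{equation}\label{ip}
\langle\xi,\zeta\rangle=\frac1n\sum_{i\in\mS}\omega_i^2\sum_r\rho_{ir}\,\xi_i(r)\zeta_i(r),
\end{equation}
with seminorm $\|\xi\|$. For functions $g(z)$ and $u(r,z_r)$ define
\[
\xi^g_i(r)=\Bigl\{\frac{I(r=Q)}{\rho_{iQ}}-1\Bigr\}g(z_i),\qquad
c^u_i(r)=u(r,z_{i,r})-\frac{I(r=Q)}{\rho_{iQ}}\sum_{r'}\rho_{ir'}u(r',z_{i,r'}).
\]
Both arrays are centered, in the sense that $\sum_r\rho_{ir}\xi_i(r)=0$ for each $i$. The augmented weighting estimator with augmentation $u$ and the true response probabilities is $\Pn[g(z_i)+\xi_i^g(R_i)+c_i^u(R_i)]$. Its variance given $\mS$ is $\|\xi^g+c^u\|^2/n$. Below, a hat on a probability or an array indicates evaluation at $\hat\alpha$.

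The procedure has two integer tuning constants, $l$ and $k$.

\medskip\no
1. Draw $m=m(k)$ pilot units from $\mS$ at random with replacement, with $m(k)$ as in Lemma 2. By a fixed rule that uses only their observed records, choose $u_1,\ldots,u_K\in\mA_k$ such that every member of $\mA_k$ is within $1/k$ of one of them in root mean square over the pilot. The number $K$ can be taken to depend only on $k$. Let $c$ be the vector of the centered arrays $c^{u_1},\ldots,c^{u_K}$ and the $s$ components of $S_r(z_{i,r};\alpha_0)/\omega_i$.

\medskip\no
2. Let $\beta(g)$ minimize $\|\xi^g+\beta'c\|^2+|\beta|^2/k$, and put $Ag=\xi^g+\beta(g)'c$. The agency computes the estimated versions $\hat\beta(g)$ and $\hat Ag$, in which $\alpha_0$ is replaced by $\hat\alpha$ and the $i$th term of (\ref{ip}) is multiplied by $\delta_i/\hat\rho_{iQ}$. The benchmark is
\[
Lg=\Pn[\hat\varphi_i(g)],\qquad \hat\varphi_i(g)=\delta_ig(z_i)/\hat\rho_{iQ}+\hat\beta(g)'\hat c_i(R_i).
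\]
It is linear in the values of $g$ at the complete cases.

\medskip\no
3. Release a completion that minimizes $\sup_{g\in\mG_l}|\Pt g-Lg|$ to within $1/n$.

\medskip
For the analysis, let $\mD$ denote the sample together with the pilot units and their patterns. Let $R_i^*=R_i$ outside the pilot, and let $R_i^*$ be a fresh independent copy of $R_i$ for pilot units. Put $\GG\xi=n^{-1/2}\sum_{i\in\mS}\omega_i\xi_i(R_i^*)$. Given $\mD$, the variable $\GG(Ag)$ is a sum of independent terms, with mean zero and variance $\|Ag\|^2$.

\stmt{Theorem 2}{There are sequences $l_n,k_n\to\infty$, depending only on $\mZ$, $\kappa$ and $s$, with the following property. For every sequence of populations and designs satisfying Assumptions 1 and 2, and every bounded definable family $\mG$,
\begin{equation}\label{main}
\sup_{g\in\mG}\bigl|n^{1/2}(\Pt g-\Pn g)-\GG(Ag)\bigr|=o_p(1).
\end{equation}
For every bounded definable family $\mA$ of augmentations,
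\begin{equation}\label{opt}
\|Ag\|^2\le\inf_{u\in\mA}\|\xi^g+c^u\|^2+o_p(1)\quad\mbox{uniformly in }g\in\mG.
\end{equation}
Moreover, for any $t_n\to0$, the supremum of $|\GG(Ag)-\GG(Ag')|$ over $g,g'\in\mG$ with $\Pn(g-g')^2\le t_n$ is $o_p(1)$.}

The same file serves all families $\mG$. By (\ref{main}) there is no imputation bias at the order $n^{-1/2}$. By (\ref{opt}) there is no imputation variance either, beyond the nonresponse variance of the best augmented estimator for the user's own variable. The last assertion is the equicontinuity needed for nonsmooth statistics such as quantiles.

\stmt{Corollary 1}{Suppose in addition that the weights are equal and that the sampled records are independent draws from an arbitrary distribution $P$ on $\mZ$. Then, for every bounded definable $g$, the variance $Var_P(g)+\|Ag\|^2$ is at most the semiparametric efficiency bound for $E_P(g)$, plus $o_p(1)$.}

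\subs{3.4 Replication weights}
Define a nonnegative quadratic form in the values of $g$ at the complete cases by
\[
\hat V(g)=v\{\hat\varphi(g)\}+\sum_{i\in\mS}\Bigl(\frac{\omega_i^2}{n}-v_{ii}\Bigr)\frac{\delta_i}{\hat\rho_{iQ}}\sum_r\hat\rho_{ir}\{(\hat Ag)_i(r)\}^2 .
\]
The second term restores the part of the nonresponse variance that a finite population correction removes. For a vector of functions, $\hat V$ denotes the corresponding matrix. The last step of the procedure is as follows.

\medskip\no
4. Put $\mu=1/\log n$. Choose a shortest vector $f=(f_1,\ldots,f_J)'$ of members of $\mG_l$ such that $\min_j\Pt(g-f_j)^2\le\mu$ for all $g\in\mG_l$. Draw $Y_1,\ldots,Y_B$ independently from $N(0,\hat V(f))$, and release
\[
w_i^{(b)}=w_i\bigl\{1+n^{-1/2}f(\tilde z_i)'(\Pt ff'+\mu I)^{-1}Y_b\bigr\},\qquad b=1,\ldots,B.
\]

\medskip
Let $g$ be a $p$-vector of members of a bounded definable family; the members may change with $N$. The scaled estimation error and the scaled replicate deviations are
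\[
E_0=n^{1/2}(\Pt g-\PN g),\qquad E_b=\frac{n^{1/2}}N\sum_{i\in\mS}(w_i^{(b)}-w_i)g(\tilde z_i).
\]
Let $V_n=\Omega_n+\Sigma_n$, where $\Omega_n$ is the matrix of Assumption 3 for $a_i=g(z_i)$ and $\Sigma_n$ has entries $\langle Ag_j,Ag_{j'}\rangle$. The matrix $V_n$ is bounded, but it may be random.

\stmt{Theorem 3}{The sequences in Theorem 2 can be chosen, depending also on the rates of convergence in Assumption 4, so that the following hold under Assumptions 1--4 for $B\le n$.\\
(i) With probability tending to one, $\max_{i,b}|w_i^{(b)}/w_i-1|\le n^{-1/4}$. In particular the replication weights are positive.\\
(ii) For fixed $B$, the law of $(V_n,E_0,\ldots,E_B)$ is within $o(1)$ of that of $(V_n,V_n^{1/2}Z_0,\ldots,V_n^{1/2}Z_B)$, where the $Z_b$ are independent $N(0,I_p)$ vectors, independent of $V_n$.\\
(iii) If $B\to\infty$, then $B^{-1}\sum_{b=1}^BE_bE_b'-V_n=o_p(1)$, and (ii) holds for any fixed number of the replicates.}

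\stmt{Corollary 2}{Let $p=1$ and $\liminf\Omega_n>0$. Under the conditions of Theorem 3, the usual studentized statistic $E_0/(B^{-1}\sum_{b=1}^BE_b^2)^{1/2}$ converges in law to Student's $t$ with $B$ degrees of freedom if $B$ is fixed, and to $N(0,1)$ if $B\to\infty$.}

These statements are conditional on the finite population. The user needs no imputation flags and no knowledge of the design or of the response model.

\sect{4}{Bootstrap Calibrated Empirical Likelihood Tests}
Let the parameter $\theta_N$ solve the census equations $\PN g(\cdot,\theta)=0$, where $g$ and $\theta$ both have dimension $p$. We test $H_0:\psi(\theta_N)=0$ against its negation.

\stmt{Assumption 5}{The set $\Theta$ is compact, convex and definable. The function $g$ is definable, and it and its first two derivatives in $\theta$ are bounded on $\mZ\times\Theta$. The sequence $\theta_N$ tends to an interior point $\theta_0$, and $\liminf_N\inf_{|\theta-\theta_0|\ge\epsilon}|\PN g(\cdot,\theta)|>0$ for each $\epsilon>0$. At $\theta_N$, the matrices $\PN\partial g/\partial\theta'$, $\PN gg'$ and $\Omega_n$ converge to nonsingular limits $\Gamma$, $W$ and $\Omega$. The function $\psi$ is continuously differentiable, and its Jacobian $\Phi$ at $\theta_0$ has full row rank.}

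Put $w_i^{(0)}=w_i$, and let $\QQ_b$ give mass $w_i^{(b)}/\sum_jw_j^{(b)}$ to $\tilde z_i$. The pseudo empirical likelihood ratio function for the $b$th column of weights is
\[
\ell_b(\theta)=2n\sup_\lambda\QQ_b\log\{1+\lambda'g(\cdot,\theta)\},
\]
where $\lambda$ ranges over the values that keep all arguments of the logarithm positive. Let $\hat\theta$ solve $\QQ_0g(\cdot,\theta)=0$. The test statistic and its replicates are
\[
{\rm LR}_0=\inf\{\ell_0(\theta):\psi(\theta)=0\},\qquad {\rm LR}_b=\inf\{\ell_b(\theta):\psi(\theta)=\psi(\hat\theta)\}.
\]

\stmt{Theorem 4}{Suppose that Assumptions 1--5 and $H_0$ hold, that $B$ is fixed, and that the file is as in Theorem 3. With $E_b$ evaluated at $g(\cdot,\theta_N)$,
\[
{\rm LR}_b=E_b'ME_b+o_p(1),\qquad b=0,\ldots,B,
\]
where $M=(\Phi\Gamma^{-1})'\{\Phi\Gamma^{-1}W(\Phi\Gamma^{-1})'\}^{-1}\Phi\Gamma^{-1}$. The test that rejects when ${\rm LR}_0$ exceeds the $j$th largest of ${\rm LR}_1,\ldots,{\rm LR}_B$ has limiting size $j/(B+1)$.}

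For example, $B=499$ and $j=25$ give size $0.05$. No resampling scheme has to be justified for the particular design. The theorem also applies when nothing is missing, in which case it supplies replication weights for bootstrap calibration at non-negligible sampling fractions.

\sect{5}{Additional Remarks}
The results separate two tasks. Estimation under nonresponse needs an assumption, since with no restriction on either the response mechanism or the variables there is no uniformly consistent estimator (Robins and Ritov, 1997). Storing the estimates in a rectangular file needs no further assumption on the variables. Theorem 1 does not involve the response model, so it applies equally to doubly robust or machine learning benchmarks. We have verified its condition only for the benchmark of Section 3.3.

The theory has clear limits. It is asymptotic, it treats bounded analysis variables, and it requires a positive probability of complete response. The imputed values satisfy the edit rules but need not come from donors. The sequences $l_n$ and $k_n$ come from a diagonal argument and may grow very slowly. An agency would in practice put the analyses it most expects into the first family. The proof of Theorem 1 reduces Step 3 to a convex problem followed by rounding, but we make no claim about running time, and we have not studied finite-sample performance.

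\bigskip
\setcounter{equation}{0}
\def\theequation{A.\arabic{equation}}
\no{\bf Appendix}

\subs{A.1 Lemmas}
We use three published facts.

\medskip\no
(F1) Every definable family of sets has finite Vapnik--Chervonenkis dimension (Wilkie, 1996; Laskowski, 1992). Hence a bounded definable family has $L_2$ covering numbers bounded by a polynomial in $1/\epsilon$, uniformly over probability measures. Its closed symmetric convex hull has entropy at most $C\epsilon^{-\gamma}$ for some $\gamma<2$ (van der Vaart and Wellner, 1996, Theorems 2.6.7 and 2.6.9). By symmetrization and chaining, a centered average of $n$ independent terms indexed by the family, with bounded multipliers, has expected supremum at most $Cn^{-1/2}$.

\medskip\no
(F2) For a family of sets of finite Vapnik--Chervonenkis dimension there are $C,a>0$ such that any list of $M$ points can be given signs $\pm1$ whose sum over each set is at most $CM^{1/2-a}$ in absolute value (Matou\v{s}ek, Welzl and Wernisch, 1993).

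\medskip\no
(F3) The closure of a definable family of subsets of $\RR^q$, under pointwise convergence of indicators, is contained in a definable family (van den Dries, 2005). This is a consequence of the theorem of Marker and Steinhorn (1994). A limit set is the trace on $\RR^q$ of a member of the family in an elementary extension. Their theorem says that such traces are definable whenever an o-minimal structure is Dedekind complete in the extension. That condition is first order in the pair of structures, so by compactness finitely many formulas suffice.

\medskip
Until the end of Section A.4, $l$ and $k$ are fixed unless stated otherwise, and $\mH$ is the closed hull of $\mG_l$. Constants $C$ do not depend on $l$ or $k$. Constants $C_l$ may depend on $l$ but not on $k$, and constants $C_k$ may depend on both. We work on the event
\[
\mathcal E_k=\{|\hat\alpha-\alpha_0|\le k^{1/4}n^{-1/2}\}.
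\]
We write $o_u(1)$ for a variable $X$ such that, for each $\epsilon>0$, $P(|X|>\epsilon,\mathcal E_k\mid\mS)\to0$ as $n\to\infty$, uniformly over populations, samples and response models. Replacing $R_i$ by $R_i^*$ changes at most $m$ bounded terms of any sum below, so we do it freely. The variables $u_j$ are then nonrandom given $\mD$.

Write $|g|_n=(\Pn g^2)^{1/2}$. Comparison with $\beta=0$ in Step 2 gives
\begin{equation}\label{contr}
\|Ag\|^2+|\beta(g)|^2/k\le\|\xi^g\|^2\le C|g|_n^2 .
\end{equation}
The maps $\beta$ and $A$ are linear, and the entries of $Ag$ are bounded by $C_k$ when $|g|\le1$.

\stmt{Lemma 1}{For each $\epsilon>0$ there is a definable family $\mF$, bounded by $1$, such that every $h\in\mH$ is within $\epsilon$ of a member of $\mF$ in the supremum norm on $\mZ$.}

\no{\em Proof.} Write $\mG_l\cup(-\mG_l)=\{g(\cdot,\theta)\}$. The functions $\theta\mapsto g(z,\theta)$, indexed by $z$, also form a bounded definable family. Apply (F1) to independent draws from a finitely supported distribution of $\theta$. This gives an integer $M$ such that every finite convex combination of the $g(\cdot,\theta)$ is within $\epsilon/2$ of an average of $M$ of them, uniformly in $z$. Round these averages toward zero to multiples of $\epsilon/2$. The results form a definable family $\mF_0$ of functions with finitely many possible values.

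Any $h\in\mH$ is the pointwise limit of a net of finite convex combinations. By compactness, their approximants in $\mF_0$ have a subnet that converges pointwise, and its limit is uniformly within $\epsilon$ of $h$. Each level set of this limit is a pointwise limit of level sets of members of $\mF_0$. By (F3), all such limit functions lie in one definable family. \qed

\stmt{Lemma 2}{There is an integer $m(k)$ such that, with probability at least $1-1/k-m(k)^2/n$ given $\mS$,
\begin{equation}\label{best}
\|Ag\|\le\|\xi^g+c^u\|+Ck^{-1/2}\quad\mbox{for all $g$ and all }u\in\mA_k.
\end{equation}}

\no{\em Proof.} Let $\nu$ be the law of $(r,z_{i,r})$ when $i$ is uniform on $\mS$ and $r$ has probabilities $\rho_{ir}$. Except with probability $m^2/n$, the pilot records can be coupled with $m$ independent draws from $\nu$. The functions $(u-u')^2$, $u,u'\in\mA_k$, form a bounded definable family. By (F1), if $m$ is large enough, their pilot averages are all within $k^{-2}$ of their $\nu$-means with probability at least $1-1/k$. Then each $u\in\mA_k$ has $\int(u-u_j)^2d\nu\le2k^{-2}$ for some $j$.

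Jensen's inequality and $\rho_{iQ}\ge\kappa$ give $\|c^u-c^{u_j}\|^2\le C\int(u-u_j)^2d\nu$. Taking $\beta$ to be the $j$th unit vector in Step 2 gives $\|Ag\|^2\le\|\xi^g+c^{u_j}\|^2+1/k$. These two bounds imply (\ref{best}). \qed

\stmt{Lemma 3}{We have $\sup_{h\in\mH}|\hat\beta(h)-\beta(h)|=o_u(1)$ and, on $\mathcal E_k$,
\[
\sup_{h\in\mH}\bigl|n^{1/2}(Lh-\Pn h)-\GG(Ah)\bigr|\le Ck^{-1/4}+o_u(1).
\]}

\no{\em Proof.} Both expressions are linear in $h$ and involve finitely many of its values, so it suffices to consider $g\in\mG_l$. We have $\beta(g)=-(\langle c,c'\rangle+I/k)^{-1}\langle c,\xi^g\rangle$. At $\alpha_0$ the estimated inner products are conditionally unbiased averages of independent bounded terms. They are Lipschitz in $\alpha$. By (F1) they are consistent uniformly in $g$, which proves the first claim.

The vector $n^{1/2}\Pn[\hat c_i(R_i)]$ is bounded in probability on $\mathcal E_k$, because $c$ is centered and Lipschitz in $\alpha$. We may therefore replace $\hat\beta(g)$ by $\beta(g)$ in $n^{1/2}Lg$, with error $o_u(1)$. Let $e_i(r;\alpha)$ be the array $\xi^g+\beta(g)'c$ with $\xi^g$ and $c$ evaluated at $\alpha$ and $\beta(g)$ held fixed. Taylor's theorem and (F1) give, uniformly in $g$,
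\[
n^{1/2}(Lg-\Pn g)=\GG(Ag)+\Pn\Bigl[\sum_r\rho_{ir}\frac{\partial e_i(r;\alpha_0)}{\partial\alpha'}\Bigr]\,n^{1/2}(\hat\alpha-\alpha_0)+o_u(1).
\]
The identity $\sum_r\rho_r(z_{i,r};\alpha)e_i(r;\alpha)=0$ holds for all $\alpha$. Differentiating it shows that the coefficient of $n^{1/2}(\hat\alpha-\alpha_0)$ is the transpose of $-\langle Ag,S/\omega\rangle$. The normal equations of Step 2 are $\langle Ag,c\rangle=-\beta(g)/k$, and $S/\omega$ is part of $c$. By (\ref{contr}) the coefficient has length at most $Ck^{-1/2}$. The definition of $\mathcal E_k$ completes the proof. \qed

\stmt{Lemma 4}{There is $\gamma=\gamma_l<2$ such that, for each $t>0$,
\[
E\Bigl\{\sup_{h\in\mH:\,\|Ah\|\le t}|\GG(Ah)|\ \Big|\ \mD\Bigr\}\le C_l\,t^{1-\gamma/2}+o(1),
\]
where $o(1)$ is nonrandom and uniform in the same sense as $o_u(1)$.}

It is essential here that $C_l$ and $\gamma$ do not depend on $k$.

\medskip\no{\em Proof.} By (\ref{contr}) we may assume $t\le C$. Given $\mD$, the index set is nonrandom. For $j=0,\ldots,J$, take a net of it of radius $t_j=t2^{-j}$ in $|\cdot|_n$, with logarithmic size at most $C_lt_j^{-\gamma}$, using (F1). Chain each $h$ through these nets.

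The value of $\GG A$ at a point of the first net has variance at most $t^2$. By (\ref{contr}), its value on a link at level $j$ has variance at most $Ct_j^2$. All summands are bounded by $C_kn^{-1/2}$. Bernstein's maximal inequality bounds the expected contribution of levels $0,\ldots,J$ by
\[
C_l\sum_{j=0}^Jt_j^{1-\gamma/2}+C_kn^{-1/2}\sum_{j=0}^Jt_j^{-\gamma}.
\]
What remains is $\GG(Ad)=\GG\xi^d+\beta(d)'\GG c$, for differences $d$ of members of $\mH$ with $|d|_n\le t_J$. By Hoeffding's inequality the process $\GG\xi^d$ is sub-Gaussian for a constant multiple of $|\cdot|_n$. Dudley's entropy bound shows that its expected supremum is at most $C_lt_J^{1-\gamma/2}$. The expected supremum of the other term is at most $C_kt_J$, by (\ref{contr}). Let $n\to\infty$ and then $J\to\infty$. \qed

\subs{A.2 Proof of Theorem 1}
For any completion and any $h\in\mH$,
\[
Lh-\Pn[\bar h(o_i)]\le Lh-\Pt h\le\sup_{g\in\mG}|\Pt g-Lg|.
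\]
This gives the lower bound.

For the upper bound, let $\sigma=(\sigma_i)$ range over lists of finitely supported probability measures, with $\sigma_i$ carried by the records in $\mZ$ that agree with $o_i$. These lists form a convex set. The set $\mH$ is convex, and compact under pointwise convergence. The function $Lh-\Pn[\int h\,d\sigma_i]$ is affine in each argument and continuous in $h$. The minimax theorem of Fan (1953) and the symmetry of $\mH$ give
\[
\inf_\sigma\sup_{g\in\mG}\Bigl|Lg-\Pn\Bigl[\int g\,d\sigma_i\Bigr]\Bigr|
=\sup_{h\in\mH}\inf_\sigma\Bigl\{Lh-\Pn\Bigl[\int h\,d\sigma_i\Bigr]\Bigr\}=\eta(L).
\]
Choose $\sigma$ within $1/n$ of the infimum. By approximating its masses we may take each $\sigma_i$ to be uniform on a list of $2^J$ records, with repetitions allowed.

We now halve the lists repeatedly. Suppose that each has length $2^j$, and split each into pairs $(z,z')$. Give each pair a sign, and keep $z$ if the sign is positive and $z'$ otherwise. This changes $\Pn[\int g\,d\sigma_i]$ by
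\[
n^{-1}2^{-j}\sum_{\rm pairs}\pm\,\omega_i\{g(z)-g(z')\}.
\]
We can write
\[
\omega\{g(z)-g(z')\}=\int_0^{1/\kappa}\!\!\int_{-1}^1I(\omega>x)\bigl[I\{g(z)>y\ge g(z')\}-I\{g(z')>y\ge g(z)\}\bigr]\,dy\,dx .
\]
The sets of triples $(z,z',\omega)$ occurring here form one definable family. By (F1) and (F2), the signs can be chosen so that the change is at most $Cn^{-1}2^{-j}(n2^j)^{1/2-a}$ for all $g\in\mG$. We may assume $a\le1/2$. After $J$ halvings each list has one record, and the changes add up to at most $Cn^{-1/2-a}$. \qed

\subs{A.3 Proofs of Theorem 2 and Corollary 1}
We show that $\eta(L)$ is small. Define the slack of $h\in\mH$, and its mean given $\mS$, by
\[
D(h)=\Pn[\bar h(o_i)-h(z_i)],\qquad D_0(h)=\Pn\Bigl[\sum_r\rho_{ir}\{\bar h(r,z_{i,r})-h(z_i)\}\Bigr].
\]
The terms in both sums lie in $[0,2]$, because the true record is an admissible completion of itself. We have
\begin{equation}\label{split}
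n^{1/2}\{Lh-\Pn[\bar h(o_i)]\}=n^{1/2}(Lh-\Pn h)-n^{1/2}D(h).
\end{equation}

Fix $\epsilon\in(0,1)$ and take $\mF$ from Lemma 1. The envelopes of its members form a bounded definable family, which lies in $\mA_k$ for all large $k$. For each $h\in\mH$, some $u$ in this family satisfies $|u-\bar h|\le\epsilon$ everywhere. By (F1),
\[
\sup_{h\in\mH}|D(h)-D_0(h)|\le C\epsilon+o_u(1).
\]
With $d_i(r)=u(r,z_{i,r})-h(z_i)$, direct substitution gives
\[
\xi^h_i(r)+c^u_i(r)=d_i(r)-\frac{I(r=Q)}{\rho_{iQ}}\sum_{r'}\rho_{ir'}d_i(r').
\]
Hence $\|\xi^h+c^u\|^2\le C\|d\|^2\le C\{D_0(h)+\epsilon\}$. On the event of Lemma 2 we conclude that
\begin{equation}\label{key}
\|Ah\|^2\le C_0\{D(h)+\epsilon+1/k\}+o_u(1)\quad\mbox{uniformly in }h\in\mH,
\end{equation}
where $C_0$ does not depend on $l$, $k$ or $\epsilon$.

Given $l$, choose $t\in(0,1)$ so that the bound $C_lt^{1-\gamma/2}$ of Lemma 4 is at most $l^{-2}$. Next put $\epsilon=t^2/(4C_0)$, where we may take $C_0\ge1$. Finally choose $k=k(l)\ge\max(l^4,1/\epsilon)$ so large that (\ref{key}) holds. We split $\mH$ into two parts.

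If $\|Ah\|>t$, then (\ref{key}) gives $D(h)\ge t^2/(2C_0)-o_u(1)$. By Lemmas 3 and 4, the first term on the right of (\ref{split}) is bounded in probability, uniformly over $\mH$. So (\ref{split}) is negative for all such $h$, apart from an event of vanishing probability.

If $\|Ah\|\le t$, we use $D(h)\ge0$. By Lemmas 3 and 4 and Markov's inequality, (\ref{split}) is at most $C/l+o_u(1)$ for all such $h$, except with probability $1/l+o(1)$.

Theorem 1 and Lemma 3 now give an integer $n(l)$, not depending on the population, such that for $n\ge n(l)$,
\begin{equation}\label{level}
P\Bigl\{\sup_{g\in\mG_l}|n^{1/2}(\Pt g-\Pn g)-\GG(Ag)|>C/l,\ \mathcal E_{k(l)}\Bigr\}\le C/l.
\end{equation}
Enlarge $n(l)$ so that it increases with $l$ and $m\{k(l)\}^2/n(l)\le1/l$. Require also that, at $k=k(l)$, the $o(1)$ term of Lemma 4 is at most $1/l$ for each of the families $\mG_1,\ldots,\mG_l$ and each $t\in\{1,1/2,\ldots,1/l\}$. Let $l_n$ be the largest $l$ with $n(l)\le n$, and put $k_n=k(l_n)$. Then $l_n,k_n\to\infty$ and $P(\mathcal E_{k_n})\to1$.

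After rescaling, any bounded definable family lies in $\mG_{l_n}$ for all large $n$. So (\ref{level}) gives (\ref{main}). Lemma 2 and (\ref{contr}) give (\ref{opt}). The last assertion follows from Lemma 4 applied to $h=(g-g')/2$, since $\|Ah\|\le C|g-g'|_n$. Any further enlargement of the $n(l)$ preserves these conclusions.

For Corollary 1, the efficiency bound is the infimum over square integrable $u$ of the variance of $g(z_i)+\xi_i^g(R_i)+c_i^u(R_i)$ (Robins, Rotnitzky and Zhao, 1994; Tsiatis, 2006). This variance equals $Var_P(g)+E\{\xi_i^g(R_i)+c_i^u(R_i)\}^2$. Step functions on boxes are definable and dense in $L_2$. The estimates above hold uniformly over samples, so we may apply (\ref{opt}) to one such $u$ and use the law of large numbers. \qed

\subs{A.4 Proof of Theorem 3}
We first prove four estimates for fixed $l$ and $k$, uniformly over populations and over vectors $g$ of at most $l$ members of $\mG_l$.

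\medskip\no
{\em Consistency of $\hat V$.} By polarization it suffices to treat a scalar $g\in\mH$. Put $e_i=(Ag)_i(R_i^*)$ and $s_i=E(e_i^2\mid\mD)$. By Lemma 3, outside the pilot $\hat\varphi_i(g)=g(z_i)+e_i+o_u(1)$ uniformly in $i$. The eigenvalue bound in Assumption 3 then gives $v\{\hat\varphi(g)\}=v(g+e)+o_u(1)$.

Given $\mD$, the $e_i$ are independent, centered and bounded by $C_k$. So $v(g+e)$ has conditional mean $v(g)+\sum_iv_{ii}s_i$, and conditional variance at most
\[
C_k\Bigl[\sum_{i,j}v_{ij}^2+\sum_i\Bigl\{\sum_jv_{ij}g(z_j)\Bigr\}^2\Bigr]\le C_k/n.
\]
The second term of $\hat V(g)$ equals $\sum_i(\omega_i^2/n-v_{ii})s_i+o_u(1)$, by Lemma 3 and Chebyshev's inequality. Adding the two terms, we obtain for vectors $g$
\begin{equation}\label{vcons}
\hat V(g)=v(g)+\Sigma_n+o_u(1).
\end{equation}

\no
{\em The replicates.} The estimated version of (\ref{contr}) gives $|\hat\beta(h)|^2\le C_k\Pn[\delta_ih(z_i)^2]$ for every function $h$. The complete cases are unchanged in the file, so
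\begin{equation}\label{vbound}
\hat V(h)\le C_k\,\Pt h^2\quad\mbox{for every }h.
\end{equation}
For $g\in\mG_l$ let $a(g)=(\Pt ff'+\mu I)^{-1}\Pt fg$. This vector minimizes $\Pt(g-a'f)^2+\mu|a|^2$. Comparison with a unit vector shows that $\Pt\{g-a(g)'f\}^2\le2\mu$. By Step 4, $E_b=a(g)'Y_b$. Given the data, the pilot and the completion, the vectors $E_1,\ldots,E_B$ are therefore independent and centered normal. By (\ref{vbound}) their covariance matrix is $\hat V(g)+O(C_k\mu^{1/2})$, and $\mu\to0$.

By (F1), $J\le C_l(\log n)^{C_l}$. By (\ref{vbound}) each coordinate of $Y_b$ has variance at most $C_k$. Hence $\max_{b\le n}|Y_b|\le J^{1/2}\log n$ with probability tending to one. On that event,
\[
\max_{i,b}|w_i^{(b)}/w_i-1|\le n^{-1/2}J(\log n)^2=o(n^{-1/4}).
\]

\no
{\em Conditional normality.} The summands of $\GG(Ag)$ are independent given $\mD$ and bounded by $C_kn^{-1/2}$. Thus, uniformly for $|x|\le l$,
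\begin{equation}\label{cf}
E[\exp\{{\rm i}x'\GG(Ag)\}\mid\mD]=\exp(-x'\Sigma_nx/2)+o(1).
\end{equation}

\no
{\em Asymptotic independence of $\Sigma_n$ and $\mS$.} Let $\phi$ be bounded by $1$ and $1$-Lipschitz. We claim that
\begin{equation}\label{indep}
E\bigl|E\{\phi(\Sigma_n)\mid\mS\}-E\phi(\Sigma_n)\bigr|\to0 .
\end{equation}
The matrix $\Sigma_n$ is a $C_k$-Lipschitz function of the Gram matrix of the arrays $\xi^g$ and $c$. That Gram matrix is an average over $i\in\mS$ of a bounded nonrandom function of $i$, $\omega_i$ and the pilot records, and this function is Lipschitz in $\omega_i$. Replace $\omega_i$ by $\omega_i^0$, truncated to $[\kappa,1/\kappa]$. Then replace the average over $\mS$ by an average over $m'$ further random draws from $\mS$. These changes alter $\phi(\Sigma_n)$ by at most $C_k/\sqrt{m'}+o(1)$ in $L_1$.

Now average over the patterns of the pilot units, whose law given these units does not depend on $\mS$. The result is a nonrandom function $\Upsilon$ of $m+m'$ random units, with $|\Upsilon|\le1$. The variance of $E(\Upsilon\mid\mS)$ is the covariance of $\Upsilon$ between two sets of draws that are independent given $\mS$. It tends to zero by Assumption 4(ii). Letting $m'\to\infty$ proves (\ref{indep}).

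\medskip\no
{\em Conclusion.} Enlarge each $n(l)$ so that, at $k=k(l)$ and for $n\ge n(l)$, all error terms and exceptional probabilities in these four estimates are at most $1/l$. The estimates then hold along $l_n$ and $k_n$. This proves (i).

By (\ref{vcons}) and Assumption 3, the conditional covariance of each replicate is $V_n+o_p(1)$. Part (iii) follows from Chebyshev's inequality once (ii) is proved.

By Theorem 2, $E_0=X_n+\GG(Ag)+o_p(1)$, where $X_n=n^{1/2}(\Pn g-\PN g)$ is determined by $\mS$. Let $\phi$ be bounded and Lipschitz. Integrating out the $Y_b$ and then using (\ref{cf}), we get
\[
E\Bigl\{\phi(V_n)\prod_{b=0}^Be^{{\rm i}x_b'E_b}\Bigr\}
=E\Bigl\{e^{{\rm i}x_0'X_n}\,\phi(V_n)\,e^{-x_0'\Sigma_nx_0/2}\prod_{b=1}^Be^{-x_b'V_nx_b/2}\Bigr\}+o(1).
\]
All factors after the first are bounded Lipschitz functions of $\Sigma_n$. By (\ref{indep}) the expectation factorizes up to $o(1)$. By Assumption 3 the first factor has mean $\exp(-x_0'\Omega_nx_0/2)+o(1)$. The right side is therefore $E\{\phi(V_n)\prod_{b=0}^B\exp(-x_b'V_nx_b/2)\}+o(1)$. Since $V_n$ is bounded, the continuity theorem applied along subsequences gives (ii). Corollary 2 follows because $V_n\ge\Omega_n$. \qed

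\subs{A.5 Proof of Theorem 4}
The argument is the quadratic expansion of Qin and Lawless (1994). The entries of $g$, $\partial g/\partial\theta'$ and $gg'$ form bounded definable families that are Lipschitz in $\theta$. By Theorem 3 their $\QQ_b$-means differ from their $\PN$-means by $o_p(1)$ at each $\theta$, and hence uniformly on $\Theta$. Also, $n^{1/2}\QQ_bg(\cdot,\theta_N)$ equals $E_0+o_p(1)$ for $b=0$, and $E_0+E_b+o_p(1)$ for $b\ge1$. By Assumption 5, with probability tending to one the equation $\QQ_bg(\cdot,\theta)=0$ has a unique root $\hat\theta_b$, with $\hat\theta_0=\hat\theta$. Taylor expansion gives
\begin{equation}\label{roots}
n^{1/2}(\hat\theta-\theta_N)=-\Gamma^{-1}E_0+o_p(1),\qquad n^{1/2}(\hat\theta_b-\hat\theta)=-\Gamma^{-1}E_b+o_p(1).
\end{equation}

As $g$ is bounded, uniformly in $\theta$ and in bounded $x$,
\[
2n\,\QQ_b\log\{1+n^{-1/2}x'g(\cdot,\theta)\}=2n^{1/2}x'\QQ_bg(\cdot,\theta)-x'\{\QQ_bgg'(\cdot,\theta)\}x+o(1).
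\]
Taking $x$ to be a unit vector gives $\ell_b(\theta)\ge2n^{1/2}|\QQ_bg(\cdot,\theta)|-C$. Hence any $\theta$ with $\ell_b(\theta)=O_p(1)$ is within $O_p(n^{-1/2})$ of $\theta_N$. On such neighborhoods, concavity in $x$ gives, uniformly,
\[
\ell_b(\theta)=n(\theta-\hat\theta_b)'\Gamma'W^{-1}\Gamma(\theta-\hat\theta_b)+o_p(1).
\]
The constraint set contains $\theta^*=\theta_N$ when $b=0$, and $\theta^*=\hat\theta$ when $b\ge1$. On these neighborhoods it is within $o_p(n^{-1/2})$ of the plane $\Phi(\theta-\theta^*)=0$, and conversely. Minimizing the quadratic over that plane and using (\ref{roots}) gives ${\rm LR}_b=E_b'ME_b+o_p(1)$.

Along any subsequence on which $V_n$ converges in law, the limit $V$ satisfies $V\ge\Omega>0$. By Theorem 3(ii), the limits of ${\rm LR}_0,\ldots,{\rm LR}_B$ are, given $V$, independent with a common continuous distribution. The limiting rank of ${\rm LR}_0$ is therefore uniform on $\{1,\ldots,B+1\}$. \qed

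\subs{A.6 Proof of Proposition 1}
Let $z_i=(i,y_i)$, where $y_1,y_2,\ldots$ are independent and uniform on $[0,1]$, and let the $N$th population consist of the first $N$ records. An imputed value for unit $i$ is independent of $y_i$, so it equals $y_i$ with probability zero. By Fubini's theorem there is a fixed sequence $(y_i)$ for which, at every $N$, almost surely no imputed value is correct. Let $g$ be the indicator of the countable set $\{(i,y_i):i\ge1\}$. Then $\PN g=1$, while $\Pt g$ is the sample response rate. \qed

\bigskip
\no{\bf References}

\medskip
\begingroup\small\parindent0pt\parskip2pt\everypar{\hangindent1em}

Beaumont, J.-F. (2005). Calibrated imputation in surveys under a quasi-model-assisted approach. {\em Journal of the Royal Statistical Society, Ser. B}, {\bf 67}, 445--458.

Beaumont, J.-F. and Patak, Z. (2012). On the generalized bootstrap for sample surveys with special attention to Poisson sampling. {\em International Statistical Review}, {\bf 80}, 127--148.

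Boistard, H., Chauvet, G. and Haziza, D. (2016). Doubly robust inference for the distribution function in the presence of missing survey data. {\em Scandinavian Journal of Statistics}, {\bf 43}, 683--699.

Br\"and\'en, P. and Jonasson, J. (2012). Negative dependence in sampling. {\em Scandinavian Journal of Statistics}, {\bf 39}, 830--838.

Chauvet, G., Deville, J.-C. and Haziza, D. (2011). On balanced random imputation in surveys. {\em Biometrika}, {\bf 98}, 459--471.

Dagdoug, M. and Haziza, D. (2026). A debiased machine learning single-imputation framework for item nonresponse in surveys. arXiv:2611.01485.

Fan, K. (1953). Minimax theorems. {\em Proceedings of the National Academy of Sciences}, {\bf 39}, 42--47.

Fuller, W. A. (1998). Replication variance estimation for two-phase samples. {\em Statistica Sinica}, {\bf 8}, 1153--1164.

Haziza, D. and Rao, J. N. K. (2006). A nonresponse model approach to inference under imputation for missing survey data. {\em Survey Methodology}, {\bf 32}, 53--64.

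Kim, J. K. (2001). Variance estimation after imputation. {\em Survey Methodology}, {\bf 27}, 75--83.

Kim, J. K., Brick, J. M., Fuller, W. A. and Kalton, G. (2006). On the bias of the multiple-imputation variance estimator in survey sampling. {\em Journal of the Royal Statistical Society, Ser. B}, {\bf 68}, 509--521.

Kim, J. K. and Fuller, W. A. (2004). Fractional hot deck imputation. {\em Biometrika}, {\bf 91}, 559--578.

Laskowski, M. C. (1992). Vapnik--Chervonenkis classes of definable sets. {\em Journal of the London Mathematical Society}, {\bf 45}, 377--384.

Lov\'asz, L., Spencer, J. and Vesztergombi, K. (1986). Discrepancy of set-systems and matrices. {\em European Journal of Combinatorics}, {\bf 7}, 151--160.

Manski, C. F. (2003). {\em Partial Identification of Probability Distributions}. Springer, New York.

Marker, D. and Steinhorn, C. I. (1994). Definable types in o-minimal theories. {\em Journal of Symbolic Logic}, {\bf 59}, 185--198.

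Matou\v{s}ek, J., Welzl, E. and Wernisch, L. (1993). Discrepancy and approximations for bounded VC-dimension. {\em Combinatorica}, {\bf 13}, 455--466.

Meng, X.-L. (1994). Multiple-imputation inferences with uncongenial sources of input. {\em Statistical Science}, {\bf 9}, 538--558.

Qin, J. and Lawless, J. F. (1994). Empirical likelihood and general estimating equations. {\em Annals of Statistics}, {\bf 22}, 300--325.

Rao, J. N. K. and Shao, J. (1992). Jackknife variance estimation with survey data under hot deck imputation. {\em Biometrika}, {\bf 79}, 811--822.

Robins, J. M. and Gill, R. D. (1997). Non-response models for the analysis of non-monotone ignorable missing data. {\em Statistics in Medicine}, {\bf 16}, 39--56.

Robins, J. M. and Ritov, Y. (1997). Toward a curse of dimensionality appropriate (CODA) asymptotic theory for semi-parametric models. {\em Statistics in Medicine}, {\bf 16}, 285--319.

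Robins, J. M., Rotnitzky, A. and Zhao, L. P. (1994). Estimation of regression coefficients when some regressors are not always observed. {\em Journal of the American Statistical Association}, {\bf 89}, 846--866.

Rubin, D. B. (1987). {\em Multiple Imputation for Nonresponse in Surveys}. Wiley, New York.

Rubin, D. B. (1996). Multiple imputation after 18+ years. {\em Journal of the American Statistical Association}, {\bf 91}, 473--489.

Sang, H. and Kim, J. K. (2018). Semiparametric fractional imputation using Gaussian mixture models for handling multivariate missing data. arXiv:1809.05976.

Shao, J. and Sitter, R. R. (1996). Bootstrap for imputed survey data. {\em Journal of the American Statistical Association}, {\bf 91}, 1278--1288.

Shao, J. and Steel, P. (1999). Variance estimation for survey data with composite imputation and nonnegligible sampling fractions. {\em Journal of the American Statistical Association}, {\bf 94}, 254--265.

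Strassen, V. (1965). The existence of probability measures with given marginals. {\em Annals of Mathematical Statistics}, {\bf 36}, 423--439.

Sun, B. and Tchetgen Tchetgen, E. J. (2018). On inverse probability weighting for nonmonotone missing at random data. {\em Journal of the American Statistical Association}, {\bf 113}, 369--379.

Tsiatis, A. A. (2006). {\em Semiparametric Theory and Missing Data}. Springer, New York.

van den Dries, L. (2005). Limit sets in o-minimal structures. In {\em O-minimal Structures: Proceedings of the RAAG Summer School, Lisbon 2003}. Cuvillier, G\"ottingen.

van der Vaart, A. W. and Wellner, J. A. (1996). {\em Weak Convergence and Empirical Processes}. Springer, New York.

Wang, D. and Chen, S. X. (2009). Empirical likelihood for estimating equations with missing values. {\em Annals of Statistics}, {\bf 37}, 490--517.

Wilkie, A. J. (1996). Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function. {\em Journal of the American Mathematical Society}, {\bf 9}, 1051--1094.

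Zhao, P., Rao, J. N. K. and Wu, C. (2020). Empirical likelihood inference with public-use survey data. arXiv:2005.12172.

Zou, Y., Hu, H., Kremling, G. and N\"af, J. (2026). Asymptotics of nonparametric estimation under general non-monotone MAR missingness: a nonparametric maximum likelihood approach. arXiv:2608.10113.

\par\endgroup

\end{document}
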